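# Maximal crossing and nesting of random matchings: complete expansion of the joint distribution and conditional limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Jenkins found the first correction to the asymptotic independence of the maximal crossing and the maximal nesting of a Poissonized random matching. We expand the joint distribution to all orders, for Poissonized matchings and for matchings of fixed size, uniformly in both arguments. Every coefficient is bilinear in the GOE Tracy–Widom distribution and its derivatives, with rational polynomial coefficients. We also condition the maximal nesting to be at most $j$. As soon as $j\to\infty$, however slowly, the maximal crossing has GOE Tracy–Widom fluctuations with an explicit center and scale. This locates the point at which asymptotic independence breaks down.

## 1. Introduction

Draw a complete matching of $[2n]$ as $n$ arcs over a line. Its *maximal crossing* $\mathrm{cr}_n$ is the largest number of pairwise crossing arcs. Its *maximal nesting* $\mathrm{ne}_n$ is the largest number of pairwise nested arcs. We choose the matching uniformly at random. When $n$ is replaced by a Poisson variable $\mathcal N$ of mean $t^2/2$, we write $\mathrm{CR}_t$ and $\mathrm{NE}_t$.

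Chen, Deng, Du, Stanley and Yan [10] proved that the joint law is symmetric. By the work of Baik and Rains [5], each marginal converges after scaling to the GOE Tracy–Widom distribution $F$ [19]. Baik and Jenkins [3] studied $\widetilde{\mathrm{CR}}_t=2t^{-1/3}(\mathrm{CR}_t-t)$ and $\widetilde{\mathrm{NE}}_t=2t^{-1/3}(\mathrm{NE}_t-t)$. They showed that for fixed $s,s'$,
$$
\mathbb P\{\widetilde{\mathrm{CR}}_t\le s,\ \widetilde{\mathrm{NE}}_t\le s'\}-\mathbb P\{\widetilde{\mathrm{CR}}_t\le s\}\,\mathbb P\{\widetilde{\mathrm{NE}}_t\le s'\}=\frac{F'(s)F'(s')}{t^{2/3}}+O(t^{-1}),
$$
and they asked whether the error can be lowered to $O(t^{-4/3})$. At fixed size they bounded the left side by $O(n^{-1/6}\sqrt{\log n})$ and left the correction terms open.

The later work known to us concerns the marginals. Forrester and Mays [13] studied their first correction. Bornemann [8] expanded the Poissonized marginal to all orders, and the fixed-size marginal under a "tameness hypothesis". His formulas for the higher coefficients assume that these are linear in the derivatives of $F$. See [2] for recent computations of such linear forms.

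### 1.1. Joint distribution

Set
$$
P^+(k,j)=\mathbb P\{\mathrm{CR}_t\le k,\ \mathrm{NE}_t\le j\},\qquad P^-(k,j)=\mathbb P\{\mathrm{cr}_n\le k,\ \mathrm{ne}_n\le j\},
$$
with $t=\sqrt{2n}$ in the second case. To integers $k,j\ge0$ we attach the coordinates
$$
x=\frac{2k+1-2t}{t^{1/3}},\qquad x'=\frac{2j+1-2t}{t^{1/3}}. \tag{1.1}
$$
Let $\mathcal F$ be the set of finite sums $\sum_{a\ge1}r_a(x)F^{(a)}(x)$ with $r_a\in\mathbb Q[x]$. Let $\mathcal F\otimes\mathcal F$ be the set of finite sums of products $f(x)g(x')$ with $f,g\in\mathcal F$.

**Theorem 1.1.** *There are $e_i^\pm\in\mathcal F$ and $d_i^\pm\in\mathcal F\otimes\mathcal F$ such that for every $M\ge1$, uniformly in all integers $k,j\ge0$ as $t\to\infty$,*
$$
P^\pm(k,\infty)=F(x)+\sum_{i=1}^{M-1}\frac{e_i^\pm(x)}{t^{2i/3}}+O(t^{-2M/3}),
$$
$$
P^\pm(k,j)-P^\pm(k,\infty)P^\pm(\infty,j)=\sum_{i=1}^{M-1}\frac{d_i^\pm(x,x')}{t^{2i/3}}+O(t^{-2M/3}). \tag{1.2}
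$$
*The first coefficients of (1.2) are $d_1^\pm=\pm F'(x)F'(x')$ and*
$$
d_2^\pm=\tfrac12F''(x)F''(x')\mp\big(B_\pm(x)F'(x')+F'(x)B_\pm(x')\big),
$$
*where*
$$
B_+=\tfrac{7x}{60}F'+\tfrac{x^2}{60}F''+\tfrac15F''',\qquad B_-=-\tfrac{23x}{60}F'+\tfrac{x^2}{60}F''+\tfrac65F'''.
$$

Thus the error in [3] is of exact order $t^{-4/3}$ once $F'$ is evaluated at the lattice points (1.1). All coefficients can be computed from the generating functions (4.1) and (5.3) by the recursion (3.2).

**Corollary 1.1.** *In both models the covariance has a complete expansion in powers of $t^{-2/3}$. With $\mu_F=\int xF'(x)\,dx=-1.2065\ldots$,*
$$
\operatorname{Cov}(\mathrm{CR}_t,\mathrm{NE}_t)=\tfrac14-\tfrac{\mu_F}{24}\,t^{-2/3}+O(t^{-4/3}),
$$
$$
\operatorname{Cov}(\mathrm{cr}_n,\mathrm{ne}_n)=-\tfrac14-\tfrac{5\mu_F}{24}\,(2n)^{-1/3}+O(n^{-2/3}).
$$
*In both models the total variation distance between the joint law and the product of its marginals is asymptotic to $\frac12\big(\int|F''|\big)^2t^{-2/3}$.*

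The leading term $\frac14$ is stated in [3]. For $n=5,6,7$, the two displayed terms give $-0.133,\,-0.140,\,-0.146$. The exact values in [3, Table 1] are $-0.133,\,-0.143,\,-0.151$.

### 1.2. Conditional distribution

The errors in Theorem 1.1 are additive, so the theorem says little when $j$ is far below $t$. The next result covers that range. With $j_*=\min(j,t)$, put
$$
\mathsf c(j,t)=2\sqrt{j_*t}-j_*,\qquad \sigma(j,t)=\Big(\frac{t+j_*}{16}\sqrt{\frac t{j_*}}\Big)^{1/3}.
$$

**Theorem 1.2.** *Fix $x\in\mathbb R$.*

*(a) As $\min(j,t)\to\infty$,*
$$
\mathbb P\{\mathrm{CR}_t\le \mathsf c(j,t)+\sigma(j,t)x\mid \mathrm{NE}_t\le j\}\to F(x).
$$

*(b) Let $j_*=\min(j,\sqrt{2n})$ and $t_*=n/j_*+j_*/2$. As $\min(j,n)\to\infty$,*
$$
\mathbb P\{\mathrm{cr}_n\le \mathsf c(j,t_*)+\sigma(j,t_*)x\mid \mathrm{ne}_n\le j\}\to F(x).
$$

For example, if $j\to\infty$ and $j\le\sqrt{2n}$, a uniform matching with no $(j+1)$-nesting has maximal crossing close to $\sqrt{4n+2j^2}-j$.

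Comparing centers and scales gives a sharp threshold in both models, with $t=\sqrt{2n}$ at fixed size. Within the range of Theorem 1.2, *the conditioning leaves the limit law of the maximal crossing unchanged if and only if $(t-j)_+=o(t^{2/3})$.* At $j=t-bt^{2/3}$ with $b>0$, the scaled maximal crossing is shifted by $-b^2/2$ in the Poissonized model and by $+b^2/2$ at fixed size.

Letting $t\to\infty$ before $j\to\infty$ corresponds to the height of nonintersecting Brownian excursions. Its GOE limit was derived by Forrester, Majumdar and Schehr [12] and proved by Liechty [15].

We do not obtain relative asymptotics for $P^\pm(k,j)$ throughout the region where both conditional probabilities tend to zero.

### 1.3. A Fredholm determinant for the joint distribution

Let $g_{k,j}(n)$ count the matchings of $[2n]$ with $\mathrm{cr}_n\le k$ and $\mathrm{ne}_n\le j$, and put $m=j+k+1$. By [10] (see also [3, Section 1.3]),
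$$
G_{k,j}(t):=\sum_{n\ge0}g_{k,j}(n)\frac{t^{2n}}{(2n)!}=\det\Big[\frac1m\sum_{r=0}^{2m-1}\sin\frac{\pi ra}m\,\sin\frac{\pi rb}m\;e^{2t\cos(\pi r/m)}\Big]_{a,b=1}^j. \tag{1.3}
$$
We write $P_t(k,j)=e^{-t^2/2}G_{k,j}(t)$ for all complex $t$. For $t>0$ this equals $P^+(k,j)$.

Let $\gamma_1,\gamma_2$ be positively oriented circles about $0$ with radii $r_1<r_2<1$, and set
$$
\mathcal C(z)=\det\Big[\frac1{1-z_az_b}\Big],\qquad d\lambda_k(z)=z^{2k+1}e^{t(1/z-z)}\frac{dz}{2\pi i}.
$$

**Proposition 1.1.** *For $k,j\ge0$ and $t\in\mathbb C$,*
$$
P_t(k,j)=\sum_{r,s\ge0}\frac{(-1)^{r+s}}{r!\,s!}\int_{\gamma_1^r}\int_{\gamma_2^s}\mathcal C(z)\,\mathcal C(w)\prod_{a,b}\Big(\frac{1+z_aw_b}{z_a+w_b}\Big)^2\prod_a\frac{d\lambda_k(z_a)}{1-z_a^{2m}}\prod_bd\lambda_j(w_b). \tag{1.4}
$$
*This is the Fredholm series on $\gamma_1\cup\gamma_2$ of the kernel*
$$
\begin{pmatrix}(1-zz')^{-1}&(z+w')^{-1}\\ -(w+z')^{-1}&(1-ww')^{-1}\end{pmatrix}. \tag{1.5}
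$$

The proof combines the comparison of discrete and continuous determinants due to Baik and Liu [4] with an identity of Basor and Ehrhardt [6]. Bornemann [7] used a block determinant in a similar way for the extreme eigenvalues of GUE.

### 1.4. Organization of paper

Section 2 proves Proposition 1.1. Section 3 evaluates the integrals that appear in the limit, and Section 4 expands (1.4). Section 5 proves Theorem 1.1 and Corollary 1.1. Section 6 proves Theorem 1.2. The letters $C,c$ denote positive constants that may change from line to line.

## 2. Proof of Proposition 1.1

Let $\phi(z)=e^{t(z+1/z)}$. For a symbol $\psi$ with Fourier coefficients $\psi_a$, put $D_\ell[\psi]=\det[\psi_{a-b}-\psi_{a+b}]_{a,b=1}^\ell$, with $D_0=1$.

If $E$ is analytic on $\mathbb C\setminus\{0\}$ and $E(z)=E(1/z)$, comparison of Laurent coefficients gives
$$
\frac1{2m}\sum_{z^{2m}=1}E(z)=\oint_{|z|=1}E(z)\frac{dz}{2\pi iz}+2\oint_{\gamma_1}E(z)\frac{z^{2m}}{1-z^{2m}}\frac{dz}{2\pi iz}. \tag{2.1}
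$$
For $E=-\frac12(z^a-z^{-a})(z^b-z^{-b})\phi$, the left side is the $(a,b)$ entry in (1.3), and the first integral is $\phi_{a-b}-\phi_{a+b}$.

The quotient $(z^a-z^{-a})/(z-z^{-1})$ is a monic polynomial of degree $a-1$ in $y=z+1/z$. So $G_{k,j}$ is a Hankel determinant, in the variable $y$, of a sum of two measures. The second measure is
$$
d\mu(z)=-(z-1/z)^2\phi(z)\frac{z^{2m}}{1-z^{2m}}\frac{dz}{2\pi iz}\qquad\text{on }\gamma_1.
$$
Apply Andréief's identity and sort the terms by the number $r$ of variables integrated against $\mu$:
$$
G_{k,j}=\sum_{r=0}^j\frac1{r!}\int_{\gamma_1^r}\prod_{a<b}(y_a-y_b)^2\;D_{j-r}\Big[\phi(\zeta)\prod_a(y_a-\zeta-1/\zeta)^2\Big]\prod_ad\mu(z_a). \tag{2.2}
$$
The symbol here equals $\psi_+(\zeta)\psi_+(1/\zeta)\prod_az_a^{-2}$, where $\psi_+(\zeta)=e^{t\zeta}\prod_a(1-z_a\zeta)^2$.

We use [6, Propositions 3.3 and 4.1, case III]. If $\psi_+=\exp\sum_{d\ge1}c_d\zeta^d$, with the series convergent beyond the unit circle, then for $\ell\ge0$
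$$
D_\ell[\psi_+(\zeta)\psi_+(1/\zeta)]=\exp\Big(\tfrac12\sum_d d\,c_d^2-\sum_dc_{2d}\Big)\det(I-H_\ell). \tag{2.3}
$$
Here $H_\ell=[\beta_{2\ell+2+p+q}]_{p,q\ge0}$, and $\beta_d$ are the Fourier coefficients of $\beta(\zeta)=\psi_+(1/\zeta)/\psi_+(\zeta)$.

For $\ell<0$ we have $\det(I-H_\ell)=0$. Indeed, $f(\zeta)=\zeta^{-\ell-1}/\psi_+(\zeta)$ satisfies $\beta(\zeta)f(1/\zeta)=\zeta^{2\ell+2}f(\zeta)$, so its Taylor coefficients form a fixed vector of $H_\ell$. Hence, after inserting (2.3) into (2.2), we may sum over all $r\ge0$.

In our case $c_d=t\delta_{d,1}-\frac2d\sum_az_a^d$, so the exponential in (2.3) equals
$$
e^{t^2/2}\prod_a\frac{e^{-2tz_a}}{(1-z_a^2)^3}\prod_{a<b}(1-z_az_b)^{-4}.
$$
Multiply this by $\prod_az_a^{-2(j-r)}d\mu(z_a)$ and by
$$
\prod_{a<b}(y_a-y_b)^2=\prod_az_a^{2-2r}\prod_{a<b}(z_a-z_b)^2(1-z_az_b)^2.
$$
Cauchy's formula
$$
\mathcal C(z)=\prod_a\frac1{1-z_a^2}\prod_{a<b}\frac{(z_a-z_b)^2}{(1-z_az_b)^2}
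$$
shows that the product is $(-1)^re^{t^2/2}\,\mathcal C(z)\prod_a d\lambda_k(z_a)/(1-z_a^{2m})$.

Next, the substitution $\zeta=-1/w$ gives
$$
\beta_{2(j-r)+2+p+q}=(-1)^{p+q}\oint_{\gamma_2}w^{p+q}\prod_a\Big(\frac{1+z_aw}{z_a+w}\Big)^2d\lambda_j(w).
$$
By $\det(I-AB)=\det(I-BA)$, the determinant $\det(I-H_{j-r})$ is the Fredholm series of the kernel $(1-ww')^{-1}$ for the measure in this integral. This proves (1.4).

Finally, Cauchy's formula at the $r+s$ points $z_a,\,-1/w_b$ shows that $\mathcal C(z)\mathcal C(w)$ times the double product in (1.4) is the determinant of (1.5). $\square$

## 3. Airy averages

For a polynomial $f$ in the odd power sums $p_\ell=\sum_au_a^\ell$, $\ell=1,3,5,\dots$, define
$$
\langle f\rangle_x=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{(c+i\mathbb R)^r}f\,\det\Big[\frac1{u_a+u_b}\Big]\prod_{a=1}^re^{u_a^3/3-xu_a}\frac{du_a}{2\pi i}. \tag{3.1}
$$
The series converges absolutely by Hadamard's inequality and does not depend on $c>0$.

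Writing $(u+u')^{-1}=\int_0^\infty e^{-s(u+u')}ds$ shows that $\langle1\rangle_x$ is the Fredholm determinant of $\operatorname{Ai}(x+s+s')$ on $L^2(0,\infty)$. By Ferrari and Spohn [11] this equals $F(x)$. Differentiation gives $\langle p_1^a\rangle_x=(-1)^aF^{(a)}(x)$.

We also use the standard tail bounds that follow from the Painlevé II representation [19]. The function $F$ and all members of $\mathcal F$ are $O(e^{-c|x|^3})$ as $x\to-\infty$. The function $1-F$ and all members of $\mathcal F$ are $O(e^{-cx^{3/2}})$ as $x\to+\infty$.

The next identity is a Virasoro constraint in the spirit of [1].

**Lemma 3.1.** *For $d\ge0$,*
$$
\langle p_{2d+3}f\rangle_x=\Big\langle xp_{2d+1}f-2\sum_{\substack{0<\ell<2d\\ \ell\text{ odd}}}p_\ell\, p_{2d-\ell}\,f-\sum_{\ell\text{ odd}}\ell\,p_{\ell+2d}\frac{\partial f}{\partial p_\ell}\Big\rangle_x. \tag{3.2}
$$
*Consequently, $\langle f\rangle_x\in\mathcal F$ for every nonconstant monomial $f$.*

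*Proof.* The determinant in (3.1) equals $\prod_a(2u_a)^{-1}\prod_{a<b}(u_a-u_b)^2(u_a+u_b)^{-2}$. Apply $\sum_a\partial_{u_a}\circ u_a^{2d+1}$ to the integrand. The result integrates to zero.

The exponential contributes the factor $p_{2d+3}-xp_{2d+1}$, and $f$ contributes the last sum in (3.2). The divergence and the determinant together contribute
$$
2d\,p_{2d}+2\sum_{a<b}\Big(\frac{u_a^{2d+1}-u_b^{2d+1}}{u_a-u_b}-\frac{u_a^{2d+1}+u_b^{2d+1}}{u_a+u_b}\Big)=2\sum_{\substack{0<\ell<2d\\ \ell\text{ odd}}}p_\ell\, p_{2d-\ell}.
$$
This proves (3.2).

Give $p_\ell$ the weight $\ell$. Every monomial on the right of (3.2) is nonconstant and has smaller weight than $p_{2d+3}f$. Iteration therefore ends with positive powers of $p_1$. $\square$

In particular,
$$
\langle p_3\rangle=-xF',\quad\langle p_5\rangle=-x^2F'-2F'',\quad\langle p_1p_3\rangle=xF''+F',\quad\langle p_1p_5\rangle=x^2F''+2xF'+2F'''. \tag{3.3}
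$$

## 4. Expansion of the Fredholm determinant

Let $q_\ell$ be the odd power sums of a second set of variables $v_b$. Extend (3.1) linearly by $\langle f(p)g(q)\rangle=\langle f\rangle_x\langle g\rangle_{x'}$. Define the formal series in $h$
$$
\mathcal G^+=\exp\Big\{\sum_{\ell\ge1}h^\ell\big(V_\ell(p;x)+V_\ell(q;x')\big)+4\sum_{\ell\text{ odd}}\frac{h^\ell}\ell\, p_\ell\, q_\ell\Big\}, \tag{4.1}
$$
where
$$
V_\ell(p;x)=\frac{\ell+1}{2\ell+3}\,p_{2\ell+3}-\frac x{2\ell+1}\,p_{2\ell+1}.
$$
Also put $\Sigma=\sum_{\ell\ge0}h^\ell(p_{2\ell+1}+q_{2\ell+1})$. In the next lemma $t$ is real and large, $h=t^{-2/3}/4$, and $x,x'$ are given by (1.1).

**Lemma 4.1.** *Fix $A,M>0$ and put $L=(A\log t)^{1/3}$. For every sufficiently large fixed $J$,*
$$
P_{t+iy}(k,j)=\sum_{a,d=0}^Jh^a\frac{(4iy\sqrt h)^d}{d!}\big\langle[h^a]\,\mathcal G^+\Sigma^d\big\rangle+O(t^{-M}),
$$
*uniformly for $-L\le x,x'\le\log t$ and real $|y|\le\log t$. Here $[h^a]$ extracts the coefficient of $h^a$.*

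*Proof.* We use the following consequence of Hadamard's inequality. Suppose a kernel is bounded by $B$, and two complex measures satisfy $B\|\lambda\|,B\|\lambda'\|\le R$ with $R\ge1$. Then both Fredholm series are bounded by $e^{CR^2}$, and they differ by at most $B\|\lambda-\lambda'\|e^{CR^2}$.

*Change of variables.* In (1.4), with $t+iy$ in place of $t$, put
$$
z=\frac{1-\sqrt h\,u}{1+\sqrt h\,u},\qquad w=\frac{1-\sqrt h\,v}{1+\sqrt h\,v},\qquad\varsigma=4iy\sqrt h.
$$
For $|hu^2|<1$ we have $z^{2k+1}e^{(t+iy)(1/z-z)}=e^{\Theta(u;x)}$, where
$$
\Theta(u;x)=\sum_{\ell\ge0}h^\ell\Big(\frac{\ell+1}{2\ell+3}u^{2\ell+3}-\frac x{2\ell+1}u^{2\ell+1}+\varsigma u^{2\ell+1}\Big). \tag{4.2}
$$
The measures become $e^{\Theta(u;x)}du/2\pi i$ and $e^{\Theta(v;x')}dv/2\pi i$, on upward contours, apart from the factor $(1-z^{2m})^{-1}$. After a conjugation, the kernel (1.5) becomes
$$
\begin{pmatrix}(u+u')^{-1}&h(1-huv')^{-1}\\-(1-hvu')^{-1}&(v+v')^{-1}\end{pmatrix}. \tag{4.3}
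$$
The double product in (1.4) becomes
$$
\prod_{a,b}\Big(\frac{1+hu_av_b}{1-hu_av_b}\Big)^2=\exp\Big(4\sum_{\ell\text{ odd}}\frac{h^\ell}\ell\, p_\ell\, q_\ell\Big). \tag{4.4}
$$

*Contours.* Let $U=h^{-1/10}$. Deform $\gamma_1$ into the image of the segment $\operatorname{Re}u=2/L$, $|\operatorname{Im}u|\le U$, closed by the arc of a circle about $0$ through its endpoints. Deform $\gamma_2$ in the same way with $\operatorname{Re}v=1/L$.

On these contours $1-|z|\sim4\sqrt h/L$ and $1-|w|\sim2\sqrt h/L$. So no pole is crossed, and the entries of (1.5) are $O(L/\sqrt h)$.

On the segments,
$$
\operatorname{Re}\Theta\le C-(\operatorname{Im}u)^2/L, \tag{4.5}
$$
and likewise for $v$. Hence the measures $\lambda_k,\lambda_j$ give the segments mass $O(\sqrt{hL})$.

On an arc, $|z^{2k+1}e^{t(1/z-z)}|$ increases with $\cos(\arg z)$. It is therefore largest at the endpoints, where it is $O(e^{-U^2/L})$. Moreover, $|e^{iy(1/z-z)}|\le t^3$, and $|z|^{2m}\le e^{-ct^{2/3}/L}$ on $\gamma_1$.

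Thus deleting the arcs and the factor $(1-z^{2m})^{-1}$ changes the measures by $O(e^{-t^{1/10}})$ in total variation. Apply the Hadamard bound with $R=CL^{3/2}$, so that $e^{CR^2}\le t^{CA}$. The series changes by less than any power of $1/t$.

*Taylor expansion.* Keep the segments and $x,x'$ fixed. In (4.2) and (4.3), replace $(h,\varsigma)$ by complex parameters $(h',\varsigma')$ with $|h'|\le h^{1/2}$ and $|\varsigma'|\le h^{1/4}$.

On this polydisc we still have $\Theta=u^3/3-xu+O(1)$, so (4.5) persists. The entries of (4.3) are $O(L)$. The truncated series is therefore holomorphic in $(h',\varsigma')$ and bounded by $t^{CA}$, where $C$ does not depend on $J$.

By Cauchy's estimates, its Taylor polynomial of degree $J$ in each variable approximates it at $(h,\varsigma)$ with error $O(t^{CA}h^{J/5})$. This is $O(t^{-M})$ for large $J$.

By (4.2) and (4.4), the Taylor coefficients are the averages $\langle[h^a]\mathcal G^+\Sigma^d\rangle/d!$, with the lines replaced by the segments. Absorb the polynomial factors into the measures and use Hadamard's inequality once more. Restoring the full lines then changes each coefficient by at most $\exp((\log t)^C-U^2/L)$, which is negligible. $\square$

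## 5. Proof of Theorem 1.1 and Corollary 1.1

### 5.1. Passage to fixed size

The Cauchy–Binet formula applied to (1.3) gives
$$
G_{k,j}(t)=\int e^{tX}\,d\Lambda_{k,j}(X) \tag{5.1}
$$
for a probability measure $\Lambda_{k,j}$ with compact support. The same holds for $k=\infty$, by Andréief's identity. This measure is symmetric, and its moment of order $2n$ is $g_{k,j}(n)$.

It follows from (5.1) that $|G_{k,j}(t+iy)|\le G_{k,j}(t)\le e^{t^2/2}$. Hence
$$
|P_{t+iy}(k,j)|\le e^{y^2/2}.
$$
This supplies the control in the complex plane that analytic de-Poissonization [14] requires.

Let $t^2=2n$, and integrate
$$
X_+^{2n}=\frac{(2n)!}{2\pi}\int_{\mathbb R}(t+iy)^{-2n-1}e^{(t+iy)X}dy
$$
against $\Lambda_{k,j}$. Do the same with the standard Gaussian law, whose moment of order $2n$ is $(2n-1)!!$. Dividing the two results gives
$$
P^-(k,j)=\frac{\int\omega(y)P_{t+iy}(k,j)\,dy}{\int\omega(y)\,dy},\qquad\omega(y)=e^{ity-y^2/2}\Big(1+\frac{iy}t\Big)^{-t^2-1}. \tag{5.2}
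$$
Both integrands are bounded by $(1+y^2/t^2)^{-(t^2+1)/2}$. So the range $|y|>\log t$ contributes less than any power of $1/t$. On the remaining range,
$$
\omega(y)=e^{-y^2}\exp\Big\{\sum_{d\ge1}\Big(\frac{-iy}t\Big)^d\Big(\frac1d-\frac{y^2}{d+2}\Big)\Big\},\qquad\frac1t=8h^{3/2}.
$$
Expanding in $\sqrt h$ and integrating term by term, define
$$
\mathcal G^-=\mathcal G^+\Phi,\qquad\Phi=\frac{\int\omega(y)e^{4iy\sqrt h\,\Sigma}dy}{\int\omega(y)\,dy}. \tag{5.3}
$$
Odd powers of $\sqrt h$ come with odd polynomials in $y$ and drop out. Hence $\Phi$ is a series in $h$ whose coefficients are rational polynomials in $p,q$. Evaluating the Gaussian moments gives
$$
\log\Phi=-4h\Sigma^2+8h^2\Sigma+O(h^3). \tag{5.4}
$$

### 5.2. Proof of Theorem 1.1

In $\mathcal G^\pm$ and in $\mathcal G^+\Sigma^d$, every monomial that contains $x$ contains some $p_\ell$. Likewise, every monomial that contains $x'$ contains some $q_\ell$. By Lemma 3.1, the average of each coefficient is a combination of products $f(x)g(x')$ with $f,g\in\mathcal F\cup\{F\}$. In particular, it is bounded on $\mathbb R^2$.

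Fix $M$ and write $\varepsilon=t^{-2M/3}$. For the sign $+$, use Lemma 4.1 with $y=0$. For the sign $-$, insert Lemma 4.1 into (5.2). Discarding the bounded coefficients of order $h^M$ and higher, we get
$$
P^\pm(k,j)=S(x,x')+O(\varepsilon),\qquad S=\sum_{a<M}h^a\langle[h^a]\mathcal G^\pm\rangle, \tag{5.5}
$$
for $x,x'\in[-L,\log t]$ and any fixed $A$.

We now remove this restriction. Choose $A$ so large that $S=O(\varepsilon)$ whenever $\min(x,x')\le-L+1$. This is possible by the tail bounds of Section 3. Let $k_-$ and $k_+$ be the smallest and largest integers whose coordinate (1.1) lies in $[-L,\log t]$.

By (5.5), $P^\pm(k_+,k_+)=1-O(\varepsilon)$. Therefore, replacing an argument larger than $k_+$ by $k_+$ changes both sides of (5.5) by $O(\varepsilon)$. If $k<k_-$, then
$$
P^\pm(k,j)\le P^\pm(k_-,k_+)+O(\varepsilon)=O(\varepsilon),
$$
and also $S=O(\varepsilon)$. The case $j<k_-$ is symmetric. So (5.5) holds for all $k,j\ge0$.

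Letting $j\to\infty$ amounts to setting $q=0$, and gives the marginal expansion. The left side of (1.2) is then expanded by the average of
$$
\mathcal G^\pm-\mathcal G^\pm|_{q=0}\;\mathcal G^\pm|_{p=0}. \tag{5.6}
$$
This series vanishes when $p=0$ and when $q=0$. Hence $d_i^\pm\in\mathcal F\otimes\mathcal F$.

To find the first coefficients, put $\delta=0$ for the sign $+$ and $\delta=1$ for the sign $-$. By (4.1) and (5.4), the series (5.6) equals
$$
\pm4h\,p_1q_1+h^2\big(8p_1^2q_1^2+T(p;x)\,q_1+p_1\,T(q;x')\big)+O(h^3),
$$
where
$$
T(p;x)=\pm4p_1\big(V_1(p;x)-4\delta p_1^2\big)-8\delta p_3.
$$
From (3.3) we get $\langle p_1V_1\rangle_x=4B_+$, and so $\langle T\rangle_x=\pm16B_\pm$. Since $\langle p_1\rangle=-F'$ and $h=t^{-2/3}/4$, this gives the stated $d_1^\pm$ and $d_2^\pm$. $\square$

The same computation yields $e_1^+=-\frac{x^2}{60}F'-\frac15F''$ and $e_1^-=-\frac{x^2}{60}F'-\frac65F''$, in agreement with [3] and [8].

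### 5.3. Proof of Corollary 1.1

By Hoeffding's identity, the covariance is the sum of the left side of (1.2) over all $k,j\ge0$. The terms with $\max(k,j)>t^2$ vanish at fixed size. In the Poissonized model they are bounded by $\mathbb P\{\mathcal N>\max(k,j)\}$, and their sum is exponentially small.

To the other $O(t^4)$ terms apply (1.2) with $M$ as large as needed. The $d_i^\pm$ are Schwartz functions, and the lattice (1.1) has mesh $2t^{-1/3}$. By Poisson summation, the lattice sum of $d_i^\pm$ is $\frac14t^{2/3}\iint d_i^\pm$, up to an error smaller than any power of $1/t$. The covariance formulas now follow from
$$
\int F'=1,\qquad\int F''=0,\qquad\int B_+=\frac{\mu_F}{12},\qquad\int B_-=-\frac{5\mu_F}{12}.
$$

For the total variation distance, take the mixed difference of (1.2) in $k$ and $j$, and sum the absolute values in the same way. The leading term of the mixed difference is $\pm4t^{-4/3}F''(x)F''(x')$. The resulting Riemann sum is asymptotic to $t^{-2/3}(\int|F''|)^2$, and the distance is half of it. $\square$

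## 6. Proof of Theorem 1.2

We argue along subsequences. Suppose first that $j\ge t-Ct^{1/3}$, where $t=\sqrt{2n}$ in part (b). Then the center is $t+o(1)$, the scale is asymptotic to $t^{1/3}/2$, and the conditioning event has probability bounded below. So Theorem 1.1 gives the result.

It remains to treat the case
$$
j\to\infty,\qquad (t-j)/t^{1/3}\to\infty. \tag{6.1}
$$
In part (b), (6.1) then also holds with $t_*$ in place of $t$. We write $\sigma=\sigma(j,t)\asymp t^{1/2}j^{-1/6}$ and $k=\lfloor\mathsf c+\sigma x\rfloor$. Then
$$
m=2\sqrt{jt}+\sigma x+O(1),\qquad\sigma\ge cj^{1/3},\qquad\sqrt{jt}\le C\sigma^3.
$$

### 6.1. A formula for the conditional probability

Put $z=e^{i\theta}$ and $\xi=2\sin(\theta/2)$, so that $2\cos\theta=2-\xi^2$. Let $\mathcal O_j$ be the space of odd polynomials in $\xi$ of degree less than $2j$. The functions $\sin a\theta$, $1\le a\le j$, span $\cos(\theta/2)\mathcal O_j$.

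Let $\chi(\xi)=(1-\xi^2/4)_+^{1/2}$. Define $K_j^\chi(\xi,\xi')=\sum_aQ_a(\xi)Q_a(\xi')$, where $(Q_a)$ is a real orthonormal basis of $\mathcal O_j$ in $L^2(\mathbb R,\chi e^{-t\xi^2}d\xi)$. Define $K_j$ in the same way with $\chi$ replaced by $1$.

We use the contour
$$
\theta=\frac{\eta+i}{2\sigma}=\frac{iu}{2\sigma},\qquad u=1-i\eta,\qquad|\eta|\le2\pi\sigma.
$$
For any of these kernels, set
$$
\widehat K(\eta,\eta')=-\frac1{2\sigma}K(\xi,\xi')\,e^{-t(\xi^2+\xi'^2)/2+im(\theta+\theta')}.
$$
Write (2.1) in the basis $\cos(\theta/2)Q_a$. The first integral gives a multiple of the identity matrix, whose determinant corresponds to $k=\infty$. As in [4], we obtain
$$
\frac{G_{k,j}(t)}{G_{\infty,j}(t)}=\sum_{r\ge0}\frac{(-1)^r}{r!}\int\det\big[\widehat K_j^\chi(\eta_a,\eta_b)\big]\prod_{a=1}^r\frac{2\cos^2(\theta_a/2)}{1-e^{2im\theta_a}}\,d\eta_a. \tag{6.2}
$$
The left side is the conditional probability in (a).

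The map $\eta\mapsto-\eta$ sends $\xi$ to $-\bar\xi$. Since the $Q_a$ are odd, $\widehat K(\eta,-\eta)$ is a positive multiple of $K(\xi,\bar\xi)=\sum_a|Q_a(\xi)|^2$. Gram's inequality therefore gives
$$
\big|\det[\widehat K(\eta_a,\eta_b)]\big|\le\prod_a\widehat K(\eta_a,-\eta_a). \tag{6.3}
$$

### 6.2. The Hermite kernel

**Lemma 6.1.** *Let $J\in\{j,j+1\}$ and $\vartheta(u)=u^3/6-xu/2$. On the whole contour, $\widehat K_J(\eta,-\eta)\le Cj^{1/3}e^{-\eta^2/3}$. Uniformly for $|\eta|,|\eta'|\le\log j$,*
$$
\widehat K_J(\eta,\eta')=\frac{e^{\vartheta(u)+\vartheta(u')}}{4\pi}\Big(\frac1{u+u'}+o(1)\Big).
$$

*Proof.* Let $\psi_\nu$ be the orthonormal Hermite functions and $\zeta=\sqrt t\,\xi$. Then
$$
K_J(\xi,\xi')e^{-t(\xi^2+\xi'^2)/2}=\sqrt t\sum_{\nu<2J,\ \nu\text{ odd}}\psi_\nu(\zeta)\psi_\nu(\zeta').
$$

*The global bound.* For $0<\tau<1$ and $\rho=(1-\tau)/(1+\tau)$, Mehler's formula gives
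$$
\sum_{\nu<2J}|\psi_\nu(\zeta)|^2\le\rho^{-2J}\sum_{\nu\ge0}\rho^\nu|\psi_\nu(\zeta)|^2=\frac{\rho^{-2J}}{\sqrt{\pi(1-\rho^2)}}\,e^{-\tau(\operatorname{Re}\zeta)^2+(\operatorname{Im}\zeta)^2/\tau}.
$$
Write $\theta=\alpha+i\delta$, where $\delta=1/(2\sigma)$. Choose $\tau=\sqrt{t/j}\,\sinh(\delta/2)\asymp j^{-1/3}$. Then
$$
\rho^{-2j}=e^{4j\tau+O(1)},\qquad 2m\delta=8j\tau+O(1),
$$
$$
(\operatorname{Im}\zeta)^2/\tau=4j\tau\cos^2(\alpha/2),\qquad(\operatorname{Re}\zeta)^2\ge4t\sin^2(\alpha/2).
$$
After multiplication by $|e^{2im\theta}|=e^{-2m\delta}$, the total exponent for $J=j$ is at most
$$
O(1)-4\tau(t+j)\sin^2(\alpha/2)\le O(1)-16\sigma^2\sin^2(\alpha/2)\le O(1)-\eta^2/3.
$$
The prefactor is $O(\sqrt t\,\sigma^{-1}\tau^{-1/2})=O(j^{1/3})$. Hence, for every $J\le j+1$,
$$
\widehat K_J(\eta,-\eta)\le Cj^{1/3}\rho^{2(j-J)}e^{-\eta^2/3}. \tag{6.4}
$$

*The local limit.* Write $\nu=2j-1-2\ell$. By (6.4) and the Cauchy–Schwarz inequality, the terms with $\ell>\sqrt j$ contribute $O(j^{1/3}e^{-cj^{1/6}})$. This is negligible, since $|e^{\vartheta(u)+\vartheta(u')}|\ge ce^{-\log^2j}$.

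For the remaining terms, $\operatorname{Im}\zeta\asymp j^{1/6}$ and $|\zeta|\le Cj^{1/6}\log j$. The function $\psi_\nu$ solves $\psi''=(\zeta^2-2\nu-1)\psi$, with $\psi_\nu(0)=0$ and $\psi_\nu'(0)^2\sim\frac2\pi\sqrt{2\nu}$.

Put $S_\nu(\zeta)=\int_0^\zeta\sqrt{2\nu+1-s^2}\,ds$. Its imaginary part increases along $[0,\zeta]$. The Liouville–Green approximation [17, Chapter 6] therefore gives
$$
\psi_\nu(\zeta)=\pm\sqrt{2/\pi}\,(2\nu)^{-1/4}\big(\sin S_\nu(\zeta)+o(e^{\operatorname{Im}S_\nu(\zeta)})\big).
$$
In our range $\operatorname{Im}S_\nu\to\infty$, and
$$
S_\nu=\Big(2\sqrt j-\frac\ell{\sqrt j}\Big)\zeta-\frac{\zeta^3}{12\sqrt j}+o(1),\qquad\zeta=\sqrt t\Big(\theta-\frac{\theta^3}{24}+O(|\theta|^5)\Big).
$$
By the definition of $\sigma$,
$$
m\theta-S_\nu=\sigma x\theta+\tfrac43\sigma^3\theta^3+\ell\sqrt{t/j}\,\theta+o(1).
$$
With $\kappa=\sqrt{t/j}/(2\sigma)\asymp j^{-1/3}$, we obtain
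$$
\psi_\nu(\zeta)e^{im\theta}=\pm\frac{i}{2\sqrt\pi\,j^{1/4}}\,e^{\vartheta(u)-\ell\kappa u}(1+o(1)),
$$
uniformly in $\ell\le\sqrt j$, with a sign that depends only on $\nu$. Finally,
$$
\kappa\sum_{\ell\le\sqrt j}e^{-\ell\kappa(u+u')}(1+o(1))=\frac1{u+u'}+o(1),
$$
because $\operatorname{Re}(u+u')=2$. $\square$

### 6.3. Comparison of the kernels and proof of part (a)

We remove the weight $\chi$ by a variant of Lubinsky's comparison method [16].

Let $T$ be multiplication by $\mathbf 1_{|\xi|>2}$, compressed to the polynomials of degree at most $2j+1$ in $L^2(e^{-t\xi^2}d\xi)$. Then $\det(I-T)$ is the probability that a GUE matrix of size $2j+2$ with this weight has all its eigenvalues in $[-2,2]$.

Condition (6.1) implies $(\sqrt t-\sqrt j)j^{1/6}\to\infty$. So this probability tends to $1$, by the Tracy–Widom limit for the extreme eigenvalues [18]. Since $0\le T\le I$, it follows that $\|T\|\to0$.

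Let $Q\in\mathcal O_j$ and $R=1-\xi^2/4$. Then $RQ\in\mathcal O_{j+1}$, and $R^2\le\chi$ on $[-2,2]$. For every complex $\xi$,
$$
|R(\xi)Q(\xi)|^2\le K_{j+1}(\xi,\bar\xi)\int_{\mathbb R}|RQ|^2e^{-ts^2}ds\le\frac{K_{j+1}(\xi,\bar\xi)}{1-\|T\|}\int_{\mathbb R}|Q|^2\chi\,e^{-ts^2}ds.
$$
Maximizing over $Q$ gives
$$
K_j^\chi(\xi,\bar\xi)\le(1+o(1))\,|\cos(\theta/2)|^{-4}K_{j+1}(\xi,\bar\xi). \tag{6.5}
$$

On the other hand, $\chi\le1$. So the Gram matrix of a basis of $\mathcal O_j$ for the weight $\chi e^{-t\xi^2}$ is at most the Gram matrix for $e^{-t\xi^2}$. Inverting both shows that $\Delta=K_j^\chi-K_j$ is a positive semidefinite kernel. Hence
$$
|\widehat\Delta(\eta,\eta')|^2\le\widehat\Delta(\eta,-\eta)\,\widehat\Delta(\eta',-\eta').
$$
By (6.5) and Lemma 6.1, the right side tends to $0$ for fixed $\eta,\eta'$. Thus $\widehat K_j^\chi$ has the same pointwise limit as $\widehat K_j$.

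On the contour, $e^{2im\theta}\to0$ uniformly and $|\cos(\theta/2)|^{-2}\le C(1+\eta^2)$. Combine (6.5) with the local estimate of Lemma 6.1 for $|\eta|\le\log j$, and with its global estimate otherwise. This gives
$$
|\cos(\theta/2)|^2\,\widehat K_j^\chi(\eta,-\eta)\le Ce^{-\eta^2/4}.
$$
By (6.3), dominated convergence applies to (6.2). The limit is $\langle1\rangle_x=F(x)$, which proves (a). $\square$

### 6.4. Proof of part (b)

We first estimate $M(t)=\partial_t\log G_{\infty,j}(t)$ and its derivative under (6.1).

Consider the probability density on $0<\xi_1<\dots<\xi_J<2$ proportional to
$$
\prod_{a<b}(\xi_b^2-\xi_a^2)^2\prod_a\xi_a^2\,\chi(\xi_a)^se^{-t\xi_a^2}, \tag{6.6}
$$
and let $Z_J(s)$ be the mean of $\sum_a\xi_a^2$. For $J=j$ and $s=1$, Andréief's identity shows that $\sum_a(2-\xi_a^2)$ has the law $\Lambda_{\infty,j}$ tilted by $e^{tX}$. So $M(t)=2j-Z_j(1)$, and $M'(t)$ is the variance of this sum.

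The number $Z_J(s)$ is the trace of multiplication by $\xi^2$, compressed to $\mathcal O_J$ in $L^2([-2,2],\chi^se^{-t\xi^2}d\xi)$. If $K$ is the kernel of the projection onto this space, then
$$
Z_J'(s)=\tfrac12\iint(\xi^2-\xi'^2)\big(\log\chi(\xi)-\log\chi(\xi')\big)K(\xi,\xi')^2\le0,
$$
where the integrals are taken against that weight. Since $\chi^4=R^2$ on $[-2,2]$ and $R\mathcal O_j$ has codimension one in $\mathcal O_{j+1}$,
$$
Z_j(0)\ge Z_j(1)\ge Z_j(4)\ge Z_{j+1}(0)-4.
$$

Take $s=0$ and $J\in\{j,j+1\}$. Without the restriction $\xi_J<2$, the variable $t\sum_a\xi_a^2$ has the Gamma law with shape $J^2+J/2$. The restriction has probability at least $\det(I-T)=1-o(1)$. It therefore changes the mean by at most a constant times the standard deviation. Hence $Z_j(1)=j^2/t+O(1)$.

The density (6.6) is $e^{-t|\xi|^2}$ times a log-concave function on a convex set. The Brascamp–Lieb inequality [9] thus gives $\operatorname{Var}f\le(2t)^{-1}\mathbb E|\nabla f|^2$, and in particular $M'(t)\le2Z_j(1)/t$. We have shown that
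$$
M(t)=2j-j^2/t+O(1),\qquad M'(t)\le Cj/t. \tag{6.7}
$$

Every $t=t_*(1+O(1/j))$ satisfies (6.1). For such $t$,
$$
\mathsf c(j,t)=\mathsf c(j,t_*)+o(\sigma),\qquad\sigma(j,t)\sim\sigma(j,t_*).
$$
Take $k=\lfloor\mathsf c(j,t_*)+\sigma(j,t_*)x\rfloor$. By part (a), monotonicity in $k$ and the continuity of $F$,
$$
G_{k,j}(t)/G_{\infty,j}(t)\to F(x)\qquad\text{whenever }t=t_*(1+O(1/j)). \tag{6.8}
$$

Put $N=2n=2jt_*-j^2\asymp jt_*$. By (6.7) and the intermediate value theorem, we can choose $t=t_*(1+O(1/j))$ with $tM(t)=N$.

Let $\mathbb E_k$ denote expectation under $\Lambda_{k,j}$ tilted by $e^{tX}$, and put $Y=(tX-N)/\sqrt N$. Since $g_{k,j}(n)=2\int X_+^N\,d\Lambda_{k,j}$,
$$
\frac{g_{k,j}(n)}{g_{\infty,j}(n)}=\frac{G_{k,j}(t)}{G_{\infty,j}(t)}\cdot\frac{\mathbb E_kW(Y)}{\mathbb E_\infty W(Y)},\qquad W(Y)=\Big(1+\frac Y{\sqrt N}\Big)_+^Ne^{-\sqrt NY}. \tag{6.9}
$$
Here $0\le W\le1$, and $W(Y)\to e^{-Y^2/2}$ locally uniformly.

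For fixed real $s$, put $t_s=t(1+s/\sqrt N)$. Then $t_s=t_*(1+O(1/j))$ and
$$
\mathbb E_ke^{sY}=e^{-s\sqrt N}\,G_{k,j}(t_s)/G_{k,j}(t).
$$
By (6.8), $\mathbb E_ke^{sY}/\mathbb E_\infty e^{sY}\to1$. By (6.7) and $\mathbb E_\infty Y=0$, the denominator stays bounded.

So every subsequence has a further subsequence along which $Y$ converges in law under $\mathbb E_\infty$, together with its moment generating function. By the continuity theorem for moment generating functions, $Y$ has the same limit law under $\mathbb E_k$. The last ratio in (6.9) therefore tends to $1$, and (6.8) gives (b). $\square$
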